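\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Oab}{\mathcal O_a^b(\C^d)}
\newcommand{\ltd}{L^2(\R^d)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Phaseless sampling and the critical density four]{Phaseless sampling on uniformly discrete sets and the critical density four}
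\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sampled short-time Fourier transform (STFT) phase retrieval problem asks for sets $\Lambda\subseteq\R^{2d}$ such that the values $|V_gf(\lambda)|$, $\lambda\in\Lambda$, determine every $f\in\ltd$ up to a global phase. No lattice has this property. Grohs and Liehr proved that square-root lattices, which have infinite density, have it for a large class of analytic windows. We show that uniformly discrete sets suffice for that entire class. This was previously known for Gaussians multiplied by polynomials. For the Gaussian window on the line we then find the exact critical density for perturbed lattices. If a lattice has density greater than $4$, then almost every perturbation of it, of any prescribed size, yields uniqueness. If its density is less than $4$, then no sufficiently small perturbation does. In dimension $d\ge2$ the Gaussian admits uniformly discrete uniqueness sets of density zero.
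\end{abstract}

\maketitle

\section{Introduction}

The short-time Fourier transform (STFT) of $f\in\ltd$ with window $g\in\ltd$ is
$$
V_gf(x,\omega)=\int_{\R^d}f(t)\overline{g(t-x)}e^{-2\pi i\omega\cdot t}\,dt .
$$
In ptychography and in audio processing one observes samples of $|V_gf|$ only. Write $f\sim h$ if $f$ is a unimodular multiple of $h$. We call $\Lambda\subseteq\R^{2d}$ a \emph{phase retrieval set} for $g$ if, for all $f,h\in\ltd$,
$$
|V_gf(\lambda)|=|V_gh(\lambda)|\ \text{ for all }\lambda\in\Lambda\quad\implies\quad f\sim h .
$$
A lattice is never a phase retrieval set \cite{AW,GLbarriers}. Grohs and Liehr \cite{GL} overcame this obstruction with square-root lattices $A(\sqrt\Z)^{2d}$, where $\sqrt\Z=\{\pm\sqrt n:n\in\N_0\}$. The price is high: such a set has about $R^{4d}$ points in a ball of radius $R$, whereas $R^{2d}$ samples are enough when phases are available.

This leaves two questions. Which windows admit a uniformly discrete phase retrieval set? And how many samples per unit volume are needed? We show that all windows considered in \cite{GL} admit such a set. For the Gaussian window we answer the second question for perturbed lattices in the plane, and for arbitrary sets in higher dimensions.

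\subsection{Main results}

A set is \emph{$s$-separated} if distinct points of it are at distance at least $s$, and \emph{uniformly discrete} if this holds for some $s>0$. With $B_r(z)$ denoting the open ball and $|\cdot|$ Lebesgue measure, the Beurling densities of $\Lambda$ are
$$
D^-(\Lambda)=\liminf_{r\to\infty}\inf_z\frac{\#(\Lambda\cap B_r(z))}{|B_r(z)|},\qquad
D^+(\Lambda)=\limsup_{r\to\infty}\sup_z\frac{\#(\Lambda\cap B_r(z))}{|B_r(z)|}.
$$
For $a,b\in\R^d_{>0}$, the window class $\Oab$ of \cite{GL} consists of the entire functions $g$ on $\C^d$ with
$$
|g(x+iy)|\le C_g\prod_{j=1}^de^{-a_jx_j^2}e^{b_jy_j^2},\qquad x,y\in\R^d .
$$
We put $m=m(a,b)=\max_j\max\{1,\pi/a_j,b_j/\pi\}$. Our first result replaces the square-root lattice in \cite[Theorem 1.1]{GL} by a uniformly discrete set, with no further assumption on the window.

\begin{theorem}\label{thm:windows}
There is an absolute constant $c_0>0$ with the following property. For all $d\in\N$ and $a,b\in\R^d_{>0}$ there is a $(c_0\sqrt d/m)$-separated set $\Lambda\subseteq\R^{2d}$ such that, for every window $0\ne g\in\Oab$ and all $f,h\in\ltd$, the following are equivalent:
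\begin{enumerate}
\item $|V_gf(\lambda)|=|V_gh(\lambda)|$ for all $\lambda\in\Lambda$,
\item $f\sim h$.
\end{enumerate}
\end{theorem}

The remaining main results concern the Gaussian $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$. For $d=1$, the critical density for sampling $V_\varphi f$ with phases is $1$. Without phases, four times as many samples are enough.

\begin{theorem}\label{thm:above}
Let $\Gamma\subseteq\R^2$ be uniformly discrete with $D^-(\Gamma)>4$, and let $\delta>0$. Let $(\xi_\gamma)_{\gamma\in\Gamma}$ be independent and uniformly distributed in $B_\delta(0)$. Then, almost surely, the following are equivalent for all $f,h\in L^2(\R)$:
\begin{enumerate}
\item $|V_\varphi f(\gamma+\xi_\gamma)|=|V_\varphi h(\gamma+\xi_\gamma)|$ for all $\gamma\in\Gamma$,
\item $f\sim h$.
\end{enumerate}
\end{theorem}

The constant $4$ cannot be lowered, for any shape of lattice and even if the perturbation is chosen deterministically.

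\begin{theorem}\label{thm:below}
Let $\Gamma\subseteq\R^2$ be a lattice of density less than $4$. Then there is $\delta>0$ such that, whenever $|\xi_\gamma|\le\delta$ for all $\gamma\in\Gamma$, there are linearly independent $f,h\in L^2(\R)$ with
$$
|V_\varphi f(\gamma+\xi_\gamma)|=|V_\varphi h(\gamma+\xi_\gamma)|,\qquad\gamma\in\Gamma .
$$
\end{theorem}

Thus a lattice of density $\rho\neq4$ can be turned into a phase retrieval set by arbitrarily small perturbations if and only if $\rho>4$. Theorem \ref{thm:above} also has the following consequence.

\begin{corollary}\label{cor:density}
Let $0<s<12^{-1/4}\approx0.537$. In every dimension $d$ the Gaussian has an $s$-separated phase retrieval set $\Lambda\subseteq\R^{2d}$ such that $D^+(\Lambda)\le4$ if $d=1$, and $D^+(\Lambda)=0$ if $d\ge2$.
\end{corollary}

For uniformly discrete subsets of the plane that are not close to a lattice, we prove only the necessary condition $D^+(\Lambda)\ge2$. We do not know whether such a set can be a phase retrieval set with $2\le D^+(\Lambda)<4$. This lower bound is proved in Section \ref{sec:beyond}, where we also find the sharp constant for square-root lattices.

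\subsection{Existing work on phaseless sampling}

The following results are the closest to ours.

\textbf{De Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT}.} These authors constructed the first uniformly discrete phase retrieval sets. Their windows are products of $\varphi$ with a polynomial, and their separation is $10^{-7}\sqrt d$. They ask whether a much larger class of windows is possible. Theorem \ref{thm:windows} answers this question. Their windows all lie in one class $\Oab$ with $m=2$, so it contains their theorem apart from the numerical value of the constant, which we do not track. Our proof of Theorem \ref{thm:windows} follows their scheme: random points in annuli, Warren's bound, a Remez inequality, and deletion of close pairs. What we add there is that the window is truncated as well and treated as an unknown. Theorems \ref{thm:above} and \ref{thm:below} need different arguments.

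\textbf{Grohs, Liehr and Rathmair \cite{GLR,GLRmulti}; Sun and Zhou \cite{SZ}.} For the Gaussian and $d=1$, phase retrieval sets of every density greater than $12$ are constructed in \cite{GLR}. They are unions of three perturbed lattices and are not uniformly discrete. With four windows, lattices of density $4$ suffice \cite{GLRmulti}. This was lowered to density $2$, that is, to eight measurements per unit area, in \cite{SZ}. The Wronskian, which is the main tool of \cite{SZ}, also plays a central role below.

\textbf{Finite dimensions \cite{BCE,CEHV,HMW}.} In $\C^N$, $4N-4$ generic intensity measurements determine every vector up to a phase, and $4N-O(\log N)$ are necessary. Theorems \ref{thm:above} and \ref{thm:below} are infinite-dimensional counterparts of these facts. Their proofs do not use them.

\section{Preliminaries}

Throughout, $C$ and $c$ denote positive constants that may change from line to line. Zeros are counted with multiplicity, and $dA$ is area measure.

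\subsection{Fock spaces}

Let $\F(\C^d)$ be the space of entire functions with $\|F\|^2=\int|F(z)|^2e^{-\pi|z|^2}dz<\infty$. Its elements satisfy $|F(z)|\le\|F\|e^{\pi|z|^2/2}$. The Bargmann transform $\mathcal B:\ltd\to\F(\C^d)$ is unitary, maps the Hermite functions $\mathfrak h_k$, $k\in\N_0^d$, to the normalized monomials, and satisfies
$$
|V_\varphi f(x,\omega)|=|\mathcal Bf(z)|e^{-\pi|z|^2/2},\qquad z=x-i\omega,
$$
see \cite[Section 3.4]{Gro}. We identify $\R^{2d}$ with $\C^d$ in this way. Then $\Lambda$ is a phase retrieval set for $\varphi$ if and only if $|F|=|H|$ on $\Lambda$ implies $F\sim H$ for $F,H\in\F(\C^d)$. This property is invariant under rotations of $\C$ when $d=1$.

For $\tau>0$, let $X_\tau$ be the Banach space of entire functions on $\C$ with norm $\sup_z|G(z)|e^{-\tau x^2}<\infty$, where $x=\re z$. Multiplication by $e^{-\tau z^2/2}$ turns the weight $e^{\tau x^2}$ into the usual Fock weight $e^{\tau|z|^2/2}$. In particular, $e^{-\tau z^2/2}X_\tau\subseteq\F(\C)$ for $\tau<\pi$, and the theorems of \cite{SW} take the following form.

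\begin{theorem}[Seip--Wallst\'en]\label{thm:SW}
Let $Z\subseteq\C$ be uniformly discrete.
\begin{enumerate}
\item If $D^-(Z)>\tau/\pi$, then $\int|G|^2e^{-2\tau x^2}dA\le C\sum_{z\in Z}|G(z)|^2e^{-2\tau x^2}$ for all entire $G$ for which the integral is finite.
\item If $D^+(Z)<\tau/\pi$, then every function on $Z$ that is $O(e^{\tau x^2})$ is the restriction of an element of $X_\tau$.
\end{enumerate}
\end{theorem}

For $z_0=x_0+iy_0$, the entire function $G(z)e^{-\tau(2x_0z-x_0^2)}$ has modulus $|G(z)|e^{-\tau x^2}e^{\tau(x-x_0)^2}$. Cauchy's estimates for such functions give, for entire $G_1,G_2$,
\begin{equation}\label{eq:gradient}
\big|\nabla\big(G_1\overline{G_2}e^{-2\tau x^2}\big)(z_0)\big|\le C_\tau\prod_{j=1}^2\Big(\int_{B_1(z_0)}|G_j|^2e^{-2\tau x^2}dA\Big)^{1/2}.
\end{equation}

We shall also use limits of rescaled potentials, a standard device in value distribution theory \cite{Az}.

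\begin{lemma}\label{lem:compact}
Let $F,H\in\F(\C)$ be linearly independent. Let $\mathcal G$ consist of $W=F'H-FH'$ and of all $\alpha F+\beta H$ with $|\alpha|^2+|\beta|^2=1$.
\begin{enumerate}
\item There is $C$ such that every $G\in\mathcal G$ has at most $Cr^2$ zeros in $B_r(0)$ for all $r\ge1$.
\item If $G_k\in\mathcal G$ and $R_k\to\infty$, then the sequence $R_k^{-2}\log|G_k(R_k\,\cdot)|$ is relatively compact in $W^{1,1}_{\rm loc}(\C)$, and its limit points are subharmonic.
\end{enumerate}
\end{lemma}

\begin{proof}
By Cauchy's estimates and linear independence, we have
\begin{equation}\label{eq:growthG}
|G(z)|\le C(1+|z|)e^{\pi|z|^2},\qquad\max_{|z|\le1}|G(z)|\ge c,
\end{equation}
uniformly in $G\in\mathcal G$. Jensen's formula gives (1). The functions in (2) are subharmonic and locally uniformly bounded above, and no subsequence tends to $-\infty$ locally uniformly. Such a sequence has a subsequence which converges in $L^1_{\rm loc}$, together with its first derivatives, to a subharmonic function \cite[Theorems 3.2.12 and 3.2.13]{Hor}.
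\end{proof}

\subsection{The function space $\Oab$}

We need two facts from \cite[Corollary 3.3; Lemma 3.4 and Step 1 of its proof]{GL}.

\begin{lemma}[Grohs--Liehr]\label{lem:GL}
Let $0\ne g\in\Oab$, $f,h\in\ltd$ and $S=|V_gf|^2-|V_gh|^2$. Then $S$ extends to an entire function on $\C^{2d}$ with
$$
|S(\zeta,\zeta')|\le C\prod_{j=1}^d\exp\Big(2b_j(\im\zeta_j)^2+\frac{2\pi^2}{a_j}(\im\zeta_j')^2\Big).
$$
If $S$ vanishes identically, then $f\sim h$.
\end{lemma}

Let $\Pi_n$ be the orthogonal projection onto the span of the $\mathfrak h_k$ with $k_1+\dots+k_d\le n$. This span has dimension $\binom{n+d}{d}$.

\begin{lemma}\label{lem:truncation}
Let $g\in\Oab$ and $f\in\ltd$. There is $C$ such that, for all $n\in\N$ and $z\in\R^{2d}$,
$$
\big||V_gf(z)|^2-|V_{\Pi_ng}(\Pi_nf)(z)|^2\big|\le C\exp\Big(2|z|^2-\frac n{4m}\Big).
$$
\end{lemma}

\begin{proof}
In the integral defining $V_\varphi g(x,\omega)$, move $t_j$ to the line $\im t_j=-\pi\omega_j/(\pi+b_j)$. With $\tau=\pi/(1+m)$ and $w=(x,\omega)$, this gives
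$$
|V_\varphi g(w)|\le C\prod_{j=1}^d\exp\Big(-\frac{\pi a_j}{\pi+a_j}x_j^2-\frac{\pi^2}{\pi+b_j}\omega_j^2\Big)\le Ce^{-\tau|w|^2}.
$$
For $u=\sum u_k\mathfrak h_k$, orthogonality of the monomials yields
$$
\int|V_\varphi u(w)|^2e^{\tau|w|^2}dw=\sum_k|u_k|^2(1+1/m)^{k_1+\dots+k_d+d}\ge e^{n/(2m)}\|u-\Pi_nu\|^2 .
$$
Take for $u$ the time-frequency shift $g_z$ of $g$, for which $V_gf(z)=\langle f,g_z\rangle$. The integral is then at most $C\int e^{-2\tau|w-z|^2+\tau|w|^2}dw=Ce^{2\tau|z|^2}$. Since $\tau<2$, we get $\|g_z-\Pi_ng_z\|\le C\exp(2|z|^2-n/(4m))$. Finally,
$$
|V_gf(z)-V_{\Pi_ng}(\Pi_nf)(z)|\le\|f\|\big(\|g_z-\Pi_ng_z\|+\|g-\Pi_ng\|\big),
$$
and both transforms are bounded by $\|f\|\|g\|$.
\end{proof}

\subsection{Random points in sublevel sets}

The next lemma says that an algebraic family of small sets with $N$ parameters cannot capture $(1+\eps)N$ random points. The factor $1+\eps$ is what leads to a sharp density. The proof is the Vapnik--Chervonenkis symmetrization with a long second sample, as in \cite{SAB}.

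\begin{lemma}\label{lem:random}
For every $\eps>0$ there is $\kappa=\kappa(\eps)\in(0,1)$ with the following property. Let $P:\R^N\times\R^{2d}\to\R$ be continuous and a polynomial of degree at most $8$ in its first argument, and put $E_\theta=\{z:P(\theta,z)\le0\}$. Let $M\ge(1+\eps)N$, let $Y_1,\dots,Y_M$ be independent random points with laws $\mu_j$, and put $\mu=\frac1M\sum_j\mu_j$. Then
$$
\mathbb P\big(\exists\,\theta:\ \mu(E_\theta)\le\kappa\text{ and }Y_1,\dots,Y_M\in E_\theta\big)\le2\cdot8^{-M}.
$$
\end{lemma}

\begin{proof}
All events below are projections of Borel sets, hence universally measurable. Choose an integer $Q$ with $96e^2Q^{-\eps/(1+\eps)}\le1/8$ and put $\kappa=1/Q$. Form an $M\times Q$ array of independent points whose $j$th row has law $\mu_j$ and whose first column is $(Y_j)$. If $\mu(E_\theta)\le\kappa$, the expected number of entries of the other columns in $E_\theta$ is at most $M$. By Markov's inequality, the probability in the lemma is therefore at most $2\mathbb P(\mathcal A)$, where $\mathcal A$ is the event that some $E_\theta$ contains the first column and at most $3M$ entries in total.

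The law of the array is invariant under permutations within rows. To bound $\mathbb P(\mathcal A)$ we may thus fix the array and replace the first column by one uniformly chosen entry from each row. Warren's theorem \cite[Theorem 3]{War} states that $k\ge N$ polynomials of degree at most $8$ on $\R^N$ have at most $(32ek/N)^N$ strict sign patterns. Applied to the polynomials $P(\cdot,z)-\eta$ with $\eta>0$ small, it shows that the sets $E_\theta$ cut out at most $(32eQM/N)^N$ subsets of the array. A subset with $n_j$ entries in row $j$ and $\sum n_j\le3M$ contains all chosen entries with probability $\prod_j(n_j/Q)\le(3/Q)^M$. Since $(M/N)^N\le e^M$,
$$
\mathbb P(\mathcal A)\le(32eQM/N)^N(3/Q)^M\le\big(96e^2Q^{-\eps/(1+\eps)}\big)^M\le8^{-M}.\qedhere
$$
\end{proof}

\section{Proof of the main results}

In Theorems \ref{thm:windows} and \ref{thm:above} it is clear that (2) implies (1), so only the converse is proved.

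\subsection{General windows}

\begin{proof}[Proof of Theorem \ref{thm:windows}]
Define the absolute constants $\kappa=\kappa(1)$, $B=16/\kappa$, $K=2000\pi B^2\log B$ and $c_0=(192eK)^{-1/2}$. Put $s=c_0\sqrt d/m$.

\textbf{Step 1: The set.} Let $R\ge\sqrt d$ be a power of $4$, and put
$$
n=\lceil Km^2R^2\rceil,\qquad\eta=e^{-n/(8m)},\qquad N=6\binom{n+d}d,\qquad M=2N .
$$
For $\theta=(f_0,h_0,g_0)\in(\Pi_n\ltd)^3\simeq\R^N$ let $S_\theta=|V_{g_0}f_0|^2-|V_{g_0}h_0|^2$ and $E_\theta=\{S_\theta^2\le\eta^2\}$. The defining inequality has degree $8$ in $\theta$. Let $\mu$ be the law of $rv$, where $r$ is uniform in $[R,2R]$ and $v$ is an independent uniform unit vector in $\R^{2d}$.

Draw $2M$ independent points with law $\mu$ and apply Lemma \ref{lem:random} to each of the at most $4^M$ subfamilies of size $M$. With probability greater than $1/2$, every $E_\theta$ containing $M$ of the points has $\mu(E_\theta)>\kappa$. The density of $\mu$ is at most $1/|B_R(0)|$, so two of the points are closer than $s$ with probability at most $(s/R)^{2d}$. As $d\le n\le2Km^2R^2$,
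$$
4M=48\binom{n+d}{d}\le\Big(\frac{96en}{d}\Big)^d\le(R/s)^{2d}.
$$
The expected number of close pairs is thus at most $M/2$, and with probability at least $1/2$ there are at most $M$ of them. Fix an outcome with both properties and delete one point of each close pair. We obtain an $s$-separated set $\Lambda_R\subseteq\{R\le|z|\le2R\}$ such that
\begin{equation}\label{eq:net}
\Lambda_R\subseteq E_\theta\implies\mu(E_\theta)>\kappa .
\end{equation}
The union $\Lambda$ of all the sets $\Lambda_R$ is $s$-separated.

\textbf{Step 2: Uniqueness.} Suppose that $S=|V_gf|^2-|V_gh|^2$ vanishes on $\Lambda$, and let $\theta=(\Pi_nf,\Pi_nh,\Pi_ng)$. For large $R$, Lemma \ref{lem:truncation} gives $|S-S_\theta|\le\eta$ on $\{|z|\le2R\}$. By \eqref{eq:net}, $\mu(\{|S|\le2\eta\})>\kappa$. Hence the unit vectors $v$ with
\begin{equation}\label{eq:ray}
|\{r\in[R,2R]:|S(rv)|\le2\eta\}|\ge\kappa R/2
\end{equation}
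have normalized measure at least $\kappa/2$. So do those that satisfy \eqref{eq:ray} for infinitely many $R$. Fix such a $v$.

By Lemma \ref{lem:GL}, $|S(\zeta v)|\le Ce^{2\pi m|\zeta|^2}$ for $\zeta\in\C$. Let $k=\lceil200\pi mB^2R^2\rceil$ and let $p$ be the Taylor polynomial of degree $k-1$ of $\zeta\mapsto S(\zeta v)$ at $0$. On the circle $|\zeta|=8BR$ we have $|S(\zeta v)|\le C2^k$, so Cauchy's estimates give $|S(rv)-p(r)|\le C(2B)^{-k}$ on $[0,2R]$. The Remez inequality \cite[Section 5.1]{BE} states that $\sup_I|p|\le(4|I|/|E|)^{\deg p}\sup_E|p|$ for a subset $E$ of an interval $I$. With \eqref{eq:ray} it yields
$$
\sup_{0\le r\le2R}|S(rv)|\le C2^{-k}+2B^k\eta .
$$
By the choice of $K$, the right-hand side tends to zero as $R\to\infty$. Hence the real-analytic function $S$ vanishes on a cone of positive measure, and so identically. Lemma \ref{lem:GL} gives $f\sim h$.
\end{proof}

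\subsection{Densities above four}

Truncating $F$ and $H$ as in the previous proof loses a constant factor in the density. We describe $F/H$ locally by its zeros and poles instead. The difficulty is that $F/H$ can be exponentially close to a constant on large regions. The next proposition finds a disc on which this no longer happens once a suitable constant is subtracted, and on which there are at most $2+\eps$ zeros and poles per unit area. They account for about four real parameters per unit area.

We call a disc \emph{rational} if its radius and the coordinates of its centre are rational. For a disc $\Omega$, let $\Omega_t$ be the concentric disc with $t$ times its radius.

\begin{proposition}\label{prop:local}
Let $F,H\in\F(\C)$ be linearly independent, and let $\eps,\sigma\in(0,1)$. There are a rational disc $\Omega$, integers $R_k\to\infty$ and unit vectors $(\alpha_k,\beta_k)\in\C^2$ with $\alpha_k\ne0$ such that
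$$
U_k=(\alpha_kF+\beta_kH)(R_k\,\cdot),\qquad H_k=H(R_k\,\cdot),\qquad\psi_k=U_k/H_k
$$
have the following properties:
\begin{enumerate}
\item $\int_\Omega\big|\log|\psi_k'/\psi_k|\big|\,dA\le\sigma|\Omega|^2R_k^2$,
\item $U_kH_k$ has at most $(2+\eps)|\Omega|R_k^2$ zeros in $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: A typical point.} Let $W=F'H-FH'$. By Lemma \ref{lem:compact} there are integers $R_k\to\infty$ such that, with $W_k=W(R_k\,\cdot)$,
$$
R_k^{-2}\log|W_k|\to w,\qquad R_k^{-2}\log|H_k|\to v\qquad\text{in }W^{1,1}_{\rm loc}(\C),
$$
where $w,v$ are subharmonic. Put $\phi_k=F(R_k\,\cdot)/H_k$. Since $\phi_k'=R_kW_k/H_k^2$,
$$
\chi_k:=R_k^{-2}\log|\phi_k'|\to\chi:=w-2v\qquad\text{in }W^{1,1}_{\rm loc}(\C).
$$
The measure $\nu=\Delta w/(2\pi)$ is the vague limit of $R_k^{-2}$ times the counting measure of the zeros of $W_k$. Jensen's formula and \eqref{eq:growthG} give $\int\log^+(1/|z|)\,d\nu\le\pi$. Since $\int\log^+(1/|z|)\,dA=\pi/2$, the absolutely continuous part of $\nu$ has density at most $2$ on a set of positive area. By Lebesgue's differentiation theorem there are $z_0\in\C$, $\nu_0\le2$ and $c_1\in\R$ with
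\begin{equation}\label{eq:lebesgue}
|\nu-\nu_0\,dA|(B_r(z_0))=o(r^2),\qquad|\Delta\chi-c_1\,dA|(B_r(z_0))=o(r^2)
\end{equation}
as $r\to0$. We claim that there are real polynomials $p=p_r(x,y)$ of degree at most two and numbers $\omega=\omega(r)\to0$ such that
\begin{equation}\label{eq:taylor}
\int_{B_r(z_0)}|\nabla(\chi-p)|\,dA<\omega r^3 .
\end{equation}
This is a simple case of Calder\'on--Zygmund differentiability \cite{CZ}. To prove it, let $\lambda=(\Delta\chi-c_1\,dA)/(2\pi)$. In $B_1(z_0)$, the function $\chi$ is a smooth function plus $\int_{B_1(z_0)}\log|z-\zeta|\,d\lambda(\zeta)$. The gradient of the part of this integral with $|\zeta-z_0|<2r$ has norm at most $2\pi r|\lambda|(B_{2r}(z_0))=o(r^3)$ in $L^1(B_r(z_0))$. The rest of $\chi$ is smooth in $B_r(z_0)$, with third derivatives bounded by
$$
C+C\int_{2r\le|\zeta-z_0|<1}|\zeta-z_0|^{-3}\,d|\lambda|(\zeta)=o(1/r).
$$
Its Taylor polynomial of degree two at $z_0$ satisfies \eqref{eq:taylor}.

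\textbf{Step 2: The constant to be subtracted.} Fix a small $r<1$. Divide the square of side $r$ centred at $z_0$, with sides parallel to the axes, into $16$ equal squares. A line meets the interior of at most $7$ of them, and $\partial_xp$, $\partial_yp$ are affine. So on one of them, $Q=[x_*,x_*+r/4]\times[y_*,y_*+r/4]$, the polynomial $p$ is monotone in each variable. We assume that it is nondecreasing in both, the other cases being symmetric. Let $Q'$ be the right half of $Q$.

Put $e_k=\chi_k-p$. For large $k$ we have $\int_Q|\nabla e_k|\,dA\le\omega r^3$. Hence there is a vertical segment $\{x=x_k\}$ across the left half of $Q$ which avoids the zeros of $W_kH_k$ and on which $\int|\partial_ye_k|\,dy\le16\omega r^2$. Let $z_k=x_k+iy_*$, and let $(\alpha_k,\beta_k)$ be the unit vector in the direction of $(1,-\phi_k(z_k))$. Then $\psi_k=\alpha_k(\phi_k-\phi_k(z_k))$.

Join $z_k$ to $z=x+iy\in Q'$ by going first up and then to the right. For all but finitely many $y$ this path avoids the zeros of $W_kH_k$. Its length is less than $1$, and on it
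$$
p\le p(z),\qquad e_k\le e_k(z)+16\omega r^2+J_k(y),\qquad J_k(y):=\int_{x_*}^{x_*+r/4}|\partial_xe_k(t+iy)|\,dt .
$$
Integrating $\phi_k'$ along the path gives $\log|\psi_k(z)/\psi_k'(z)|\le R_k^2(16\omega r^2+J_k(y))$. Therefore
$$
\int_{Q'}\log^+|\psi_k/\psi_k'|\,dA\le\omega r^4R_k^2 .
$$
In the other direction, $|\psi_k'/\psi_k|=|\nabla\log|\psi_k||$ is $O(R_k^2)$ in $L^1(Q')$ by Lemma \ref{lem:compact}. By concavity of $\log(1+t)$, the integral of $\log^+|\psi_k'/\psi_k|$ over $Q'$ is $O(\log R_k)$. So, for large $k$,
\begin{equation}\label{eq:L1}
\int_{Q'}\big|\log|\psi_k'/\psi_k|\big|\,dA\le2\omega r^4R_k^2 .
\end{equation}

\textbf{Step 3: Counting zeros.} Choose a rational disc $\Omega$ of radius at least $r/40$ with $\Omega_2\subseteq Q'$. If $r$ is small, \eqref{eq:L1} implies (1). Let $0\le\Theta\le1$ be smooth, equal to $1$ on $\Omega$ and supported in $\Omega_{1+\eps/8}$, with $|\Delta\Theta|\le C_\eps r^{-2}$. Since $\psi_k'/\psi_k=\alpha_kR_kW_k/(U_kH_k)$,
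$$
\sum_{U_kH_k(z)=0}\Theta(z)=\sum_{W_k(z)=0}\Theta(z)-\frac1{2\pi}\int\log|\psi_k'/\psi_k|\,\Delta\Theta\,dA .
$$
Divide by $R_k^2$. By \eqref{eq:lebesgue} and \eqref{eq:L1}, the upper limit as $k\to\infty$ is at most
$$
\int\Theta\,d\nu+C_\eps\omega r^2\le2(1+\eps/8)^2|\Omega|+o(r^2).
$$
This is less than $(2+\eps)|\Omega|$ if $r$ is small. Discarding finitely many $k$, we obtain (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:above}]
Let $\Lambda=\{\gamma+\xi_\gamma:\gamma\in\Gamma\}$; these points are almost surely distinct. Choose $\eps\in(0,1/2)$ with
$$
(1+\eps)(4+5\eps)<(1-\eps)^2D^-(\Gamma).
$$
Put $C_\Gamma=\sup_z\#(\Gamma\cap B_\delta(z))/(\pi\delta^2)$ and $\kappa'=\min\{1,\kappa(\eps)/C_\Gamma\}$.

\textbf{Step 1: An almost sure property.} Fix a rational disc $\Omega$ and a polynomial $q$ with coefficients in $\mathbb Q+i\mathbb Q$. For $R\in\N$ put
$$
T=|\Omega|R^2,\qquad\eta=e^{-\eps^2T/8}.
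$$
Let $n_1,n_2\in\N_0$ with $n_1+n_2\le(2+2\eps)T$. Consider the parameters $\theta=(P_1,P_2,\beta,t)$, where $P_j$ is a complex polynomial of degree at most $n_j$, $\beta\in\C$ and $t\in\R$. For large $R$ they form a real space of dimension at most $(4+5\eps)T$. Put
$$
A_1=|e^{R^2q}P_1-\beta P_2|,\qquad A_2=|tP_2|,\qquad A_3=\eta|e^{R^2q}P_1|
$$
and $E_\theta=\{(A_1^2-A_2^2)^2\le2A_3^2(A_1^2+A_2^2)\}$. The inequality has degree $8$ in $\theta$, and
\begin{equation}\label{eq:sandwich}
\{|A_1-A_2|\le A_3\}\subseteq E_\theta\subseteq\{|A_1-A_2|\le\sqrt2A_3\}.
\end{equation}
Apply Lemma \ref{lem:random} to the points $(\gamma+\xi_\gamma)/R$ for which $R^{-1}B_\delta(\gamma)\subseteq\Omega_{1-\eps}$. For large $R$ there are $M\ge(1+\eps)(4+5\eps)T$ of them, and their mean law satisfies $\mu(E)\le C_\Gamma|E\cap\Omega_{1-\eps}|/|\Omega|$. There are $O(R^4)$ pairs $(n_1,n_2)$ and countably many pairs $(\Omega,q)$. By the Borel--Cantelli lemma, the following holds almost surely: for every $(\Omega,q)$, all sufficiently large $R$, and all $n_1,n_2,\theta$,
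\begin{equation}\label{eq:as}
R^{-1}\Lambda\cap\Omega_{1-\eps}\subseteq E_\theta\implies|E_\theta\cap\Omega_{1-\eps}|>\kappa'|\Omega| .
\end{equation}
Fix such a $\Lambda$, and let $F,H\in\F(\C)$ satisfy $|F|=|H|$ on $\Lambda$. By Jensen's formula no nonzero element of $\F(\C)$ vanishes on $\Lambda$. So $F\sim H$ if $F$ and $H$ are linearly dependent. We assume that they are independent and derive a contradiction.

\textbf{Step 2: Approximation.} Apply Proposition \ref{prop:local} with $\sigma=\eps^2\kappa'/64$. We write $R,\alpha,\beta,\psi$ for $R_k,\alpha_k,\beta_k,\psi_k$ and take $k$ large. Let $P_0$ and $P_2$ be the monic polynomials whose zeros are those of $U_k$ and $H_k$ in $\Omega$, respectively. Then $\psi=e^{u}P_0/P_2$ with $u$ holomorphic in $\Omega$, and we may take $\im u\in[0,2\pi)$ at the centre. The functions $\log|\psi|$, $\log|P_0|$ and $\log|P_2|$ are $O(R^2)$ in $L^1(\Omega)$, by Lemma \ref{lem:compact} and Proposition \ref{prop:local}(2). Hence so is the harmonic function $\re u$, and the functions $R^{-2}u$ form a locally bounded family in $\Omega$. After passing to a subsequence, we find one polynomial $q$ with coefficients in $\mathbb Q+i\mathbb Q$ such that, for all $k$,
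$$
|u-R^2q|\le\eps^2T/8\quad\text{on }\overline{\Omega_{1-\eps/2}} .
$$
On this disc $\eta\le|e^{u-R^2q}|\le\eta^{-1}$. Let $G$ be the Taylor polynomial of $e^{u-R^2q}$ of degree $\lfloor\eps T\rfloor$ at the centre. On $\Omega_{1-\eps}$, Cauchy's estimates give
$$
|G-e^{u-R^2q}|\le\eta^{-1}\sum_{j>\eps T}(1-\eps/2)^j\le\frac2\eps\eta^3\le\frac12\eta^2 .
$$
So $P_1=GP_0$ satisfies $\deg P_1+\deg P_2\le(2+2\eps)T$ and
\begin{equation}\label{eq:relative}
|e^{R^2q}P_1-e^uP_0|\le\tfrac12\eta|e^uP_0|\quad\text{on }\Omega_{1-\eps}.
\end{equation}

Put $\theta=(P_1,P_2,\beta,|\alpha|)$. On $R^{-1}\Lambda\cap\Omega_{1-\eps}$ we have $|U_k-\beta H_k|=|\alpha H_k|$, that is, $|e^uP_0-\beta P_2|=|\alpha P_2|$. By \eqref{eq:relative} and \eqref{eq:sandwich}, these points lie in $E_\theta$. Conversely, \eqref{eq:sandwich} and \eqref{eq:relative} show that $E_\theta\cap\Omega_{1-\eps}$ is contained, up to the zeros of $P_2$, in
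$$
E=\big\{z\in\Omega:\big||\psi(z)-\beta|-|\alpha|\big|\le3\eta|\psi(z)|\big\}.
$$
Thus \eqref{eq:as} gives $|E|>\kappa'|\Omega|$.

\textbf{Step 3: The set $E$ is small.} By Proposition \ref{prop:local}(1), the part of $\Omega$ where $|\psi'/\psi|<\eta^{1/4}$ has area at most $32\sigma|\Omega|/\eps^2=\kappa'|\Omega|/2$. The part where $|\log|\psi||>R^3$ has area $O(1/R)$. Let $E'$ be what remains of $E$. The function $\psi$ maps $E'$ into
$$
Y=\big\{\zeta:\big||\zeta-\beta|-|\alpha|\big|\le3\eta|\zeta|,\ |\log|\zeta||\le R^3\big\}.
$$
For every $t>0$, the set $Y\cap\{t\le|\zeta|\le2t\}$ lies within distance $6\eta t$ of a circle, so its area is at most $C\eta t^2$. Hence $\int_Y|\zeta|^{-2}dA\le C\eta R^3$. By Lemma \ref{lem:compact}(1), $\psi$ takes each value at most $CR^2$ times in $\Omega$. The area formula gives
$$
\eta^{1/2}|E'|\le\int_{E'}|\psi'/\psi|^2\,dA\le CR^5\eta .
$$
So $|E'|\to0$ and $|E|\le\kappa'|\Omega|/2+o(1)$, which contradicts Step 2.
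\end{proof}

\subsection{Densities below four}

We shall start from a counterexample on the lattice itself and deform it. The linearized problem asks for an entire function with prescribed imaginary parts on the lattice. The next proposition solves it up to twice the density allowed by Theorem \ref{thm:SW}(2). Its proof passes to the dual lattice, in the spirit of the Ron--Shen duality \cite{RS}. For real data, the dual lattice and its mirror image both appear, and this gives the factor two.

\begin{proposition}\label{prop:real}
Let $\Gamma\subseteq\C$ be a lattice of density $\rho$, and let $\tau>\pi\rho/2$. After a suitable rotation of $\Gamma$, we have $\Gamma\subseteq\R+iL\Z$ for some $L>0$, and the map
$$
X_\tau\to\ell^\infty(\Gamma,\R),\qquad G\mapsto\big(\im G(\gamma)\,e^{-\tau(\re\gamma)^2}\big)_{\gamma\in\Gamma},
$$
is surjective.
\end{proposition}

\begin{proof}
\textbf{Step 1: The rotation.} Since $\tau>\pi\rho/2$, there are $\eps>0$ and an integer $q\ge2$ such that
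\begin{equation}\label{eq:room}
\frac{2-1/q}{4\pi^2\rho}>\frac{\tau'}\pi,\qquad\text{where }\tau'=\frac1{4\tau}+\eps .
\end{equation}
Only finitely many linear isometries map $\Gamma$ into $\frac1{q!}\Gamma$, whereas $\Gamma$ spans infinitely many lines through $0$. Choose such a line whose reflection is not one of these isometries, and rotate it to the real axis. Then $\Gamma=s\Z+(\sigma+iL)\Z$ with $s,L>0$, $\sigma\in\R$ and $sL=1/\rho$. Moreover,
\begin{equation}\label{eq:shear}
2j\sigma/s\notin\Z\qquad\text{for }1\le j<q,
\end{equation}
since otherwise $j\overline\gamma\in\Gamma$ for all $\gamma\in\Gamma$.

\textbf{Step 2: A sampling inequality.} Let $\Gamma^*$ be the set of pairs
$$
(\alpha,\beta)=\Big(\frac{2\pi j}s,\ \frac{2\pi}L\Big(l-\frac{j\sigma}s\Big)\Big),\qquad j,l\in\Z,
$$
so that $\alpha x+\beta y\in2\pi\Z$ for $x+iy\in\Gamma$. For $t\in\R$ put
$$
Z_t^\pm=\{\pm(t+\beta)-i\alpha:(\alpha,\beta)\in\Gamma^*\}.
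$$
Both sets have density $1/(4\pi^2\rho)$. On the line $\im\zeta=-2\pi j/s$ they are two arithmetic progressions at distance $\frac{2\pi}L\dist(tL/\pi-2j\sigma/s,\Z)$ from each other. By \eqref{eq:shear} there is $c>0$ such that this distance is less than $c$ for at most one of any $q$ consecutive $j$. Removing $Z_t^-$ on those lines, we obtain a uniformly discrete subset of $Z_t^+\cup Z_t^-$ of lower density at least $(2-1/q)/(4\pi^2\rho)$. By \eqref{eq:room} and Theorem \ref{thm:SW}(1),
\begin{equation}\label{eq:dualsampling}
\int|G(\zeta)|^2e^{-2\tau'(\re\zeta)^2}dA(\zeta)\le C\sum_\pm\sum_{\zeta\in Z_t^\pm}|G(\zeta)|^2e^{-2\tau'(\re\zeta)^2}
\end{equation}
for all entire $G$ for which the integral is finite. By \eqref{eq:gradient}, replacing $t$ by a nearby $t'$ changes the double sum by at most $C|t-t'|$ times the integral. By compactness, one constant works in \eqref{eq:dualsampling} for all $t\in[0,2\pi/L]$.

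\textbf{Step 3: A lower bound for a Gram matrix.} Write $\gamma=x_\gamma+iy_\gamma$. For a finitely supported \emph{real} sequence $(c_\gamma)$ put
$$
\Phi(\zeta,t)=\sum_{\gamma\in\Gamma}c_\gamma e^{-\tau x_\gamma^2}e^{\zeta x_\gamma+ity_\gamma}.
$$
Apply \eqref{eq:dualsampling} to $G(\zeta)=\Phi(\zeta,t)e^{\eps\zeta^2}$ and integrate over $t\in[0,2\pi/L]$. For $\zeta=u+iv$ we have
$$
|G(\zeta)|^2e^{-2\tau'u^2}=|\Phi(\zeta,t)|^2e^{-u^2/(2\tau)}e^{-2\eps v^2}.
$$
On the left-hand side, keep only $0\le v\le2\pi/s$. The functions $e^{i(vx_\gamma+ty_\gamma)}$ are orthogonal on $[0,2\pi/s]\times[0,2\pi/L]$, and $\int_\R e^{-2\tau x^2+2ux-u^2/(2\tau)}du=\sqrt{2\pi\tau}$ for every $x$. So the left-hand side is at least $c\sum c_\gamma^2$. On the right-hand side, use $\Phi(\zeta-i\alpha,t)=\Phi(\zeta,t+\beta)$. The sum over $l$ and the integral over $t$ combine to an integral over $\R$, and the sum over $j$ converges because of the factor $e^{-2\eps\alpha^2}$. We obtain
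$$
\sum_\gamma c_\gamma^2\le C\sum_\pm\int_\R|\Phi(\pm t,t)|^2e^{-t^2/(2\tau)}\,dt .
$$
As the $c_\gamma$ are real, $\overline{\Phi(-t,t)}=\Phi(-t,-t)$, so the two integrals are equal. The one with the plus sign is $\sqrt{2\pi\tau}\sum_{\gamma,\gamma'}c_\gamma c_{\gamma'}\re k_{\gamma'}(\gamma)e^{-\tau x_\gamma^2}$, where
$$
k_{\gamma'}(z)=\exp\Big(\frac\tau2(z+\overline{\gamma'})^2-\tau x_{\gamma'}^2\Big),\qquad|k_{\gamma'}(z)|e^{-\tau x^2}=e^{-\tau|z-\gamma'|^2/2}.
$$
Hence the real symmetric matrix $\mathbf K=(\re k_{\gamma'}(\gamma)e^{-\tau x_\gamma^2})_{\gamma,\gamma'}$ is bounded and invertible on $\ell^2(\Gamma)$.

By Jaffard's theorem \cite{Jaf}, if a matrix indexed by a planar lattice has entries $O((1+|\gamma-\gamma'|)^{-3})$ and is invertible on $\ell^2$, then its inverse has the same decay. So $\mathbf K$ is invertible on $\ell^\infty(\Gamma,\R)$. For bounded real $(c_\gamma)$, the function $i\sum c_\gamma k_\gamma$ lies in $X_\tau$ and is mapped to $\mathbf K(c_\gamma)$. This proves surjectivity.
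\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:below}]
Let $\rho<4$ be the density of $\Gamma$. Choose $\tau_1,\tau_2>0$ with
$$
\tau_0:=\tau_1+\tau_2<\pi,\qquad\tau:=2\tau_1+\tau_2>\pi\rho/2,
$$
and rotate $\Gamma$ as in Proposition \ref{prop:real}.

\textbf{Step 1: A counterexample on the lattice.} For $t>0$ put $p=\pi/(tL)$ and
$$
\vartheta_t(z)=\sum_{n\in\Z}\exp\Big(\frac{2\pi nz}L-\frac{\pi^2n^2}{tL^2}\Big)=e^{tz^2}\sum_{n\in\Z}e^{-t(z-np)^2}.
$$
The function $|\vartheta_t(z)|e^{-tx^2}$ has the periods $p$ and $iL$, so $\vartheta_t\in X_t$. On $\R+iL\Z$ the function $\vartheta_t$ is positive and comparable to $e^{tx^2}$. By Jacobi's triple product, its zeros are simple and form the set $p(\Z+\frac12)+iL(\Z+\frac12)$, of density $t/\pi$. Put
$$
U_1=\vartheta_{\tau_1},\qquad V_1=\vartheta_{\tau_1}(\cdot+iL/2),\qquad U_0=\vartheta_{\tau_2}U_1,\qquad V_0=\vartheta_{\tau_2}V_1 .
$$
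All four functions are real on $\Gamma$, and $U_0,V_0$ are linearly independent elements of $X_{\tau_0}$.

For a perturbation $\xi=(\xi_\gamma)$, define the real-bilinear map $\mathbf B_\xi:X_{\tau_0}\times X_{\tau_0}\to\ell^\infty(\Gamma,\R)$ by letting $\mathbf B_\xi(U,V)$ be the sequence of values of $\im(U\overline V)e^{-2\tau_0x^2}$ at the points $\gamma+\xi_\gamma$. Then $\mathbf B_0(U_0,V_0)=0$. If $|\xi_\gamma|\le\delta$, then $\|\mathbf B_\xi-\mathbf B_0\|\le C\delta$ by \eqref{eq:gradient}.

\textbf{Step 2: The linearization is surjective.} Let $\mathcal L(u,v)=\mathbf B_0(u,V_0)+\mathbf B_0(U_0,v)$. Its entries are the values on $\Gamma$ of
$$
\vartheta_{\tau_2}e^{-\tau_2x^2}\cdot\im(uV_1-vU_1)\,e^{-\tau x^2}.
$$
The first factor is bounded above and below on $\Gamma$. By Proposition \ref{prop:real}, it suffices to write every $G\in X_\tau$ as $uV_1-vU_1$ with $u,v\in X_{\tau_0}$.

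The zeros of $U_1$ have density $\tau_1/\pi<\tau_0/\pi$, and on them $|V_1|\ge ce^{\tau_1x^2}$. By Theorem \ref{thm:SW}(2), some $u\in X_{\tau_0}$ agrees with $G/V_1$ on these zeros. Then $v=(uV_1-G)/U_1$ is entire. Outside small discs of fixed radius around the zeros of $U_1$, periodicity gives $|U_1|\ge ce^{\tau_1x^2}$ and hence $|v|\le Ce^{\tau_0x^2}$. The same bound holds in the disc with centre $x_0+iy_0$, by the maximum principle for $v(z)e^{-\tau_0(2x_0z-x_0^2)}$. Thus $v\in X_{\tau_0}$.

\textbf{Step 3: Deformation.} We use the iteration of Graves \cite{Gra}. By the open mapping theorem, there is $C_1$ such that every $y\in\ell^\infty(\Gamma,\R)$ has a preimage under $\mathcal L$ of norm at most $C_1\|y\|$. Put $\Psi(u,v)=\mathbf B_\xi(U_0+u,V_0+v)$. Then $\|\Psi(0)\|\le C\delta$, and $\Psi-\mathcal L$ has Lipschitz constant at most $C(\delta+r)$ on the closed ball of radius $r$. Choose first $r$ and then $\delta$ so small that this Lipschitz constant is at most $1/(2C_1)$, that $\|\Psi(0)\|\le r/(2C_1)$, and that $U_0+u$ and $V_0+v$ are linearly independent throughout the ball.

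Let $w_0=0$, and let $w_k-w_{k+1}$ be a preimage of $\Psi(w_k)$ of norm at most $C_1\|\Psi(w_k)\|$. By induction, $\|\Psi(w_k)\|\le2^{-k}\|\Psi(0)\|$ and the $w_k$ stay in the ball. They converge to a zero of $\Psi$. We obtain linearly independent $U,V\in X_{\tau_0}$ such that $U\overline V$ is real at all points $\gamma+\xi_\gamma$. The functions
$$
F=(U+iV)e^{-\tau_0z^2/2},\qquad H=(U-iV)e^{-\tau_0z^2/2}
$$
are linearly independent and belong to $\F(\C)$. They have equal modulus at these points, because $|U+iV|^2-|U-iV|^2=4\im(U\overline V)$.
\end{proof}

\subsection{The endpoint and higher dimensions}

\begin{proof}[Proof of Corollary \ref{cor:density}]
Let $\Gamma_n$ be the hexagonal lattice of density $4+1/n$. Its minimal distance tends to $12^{-1/4}$. Fix $n_0$ and a small $\delta$. For all $n\ge n_0$ and $R>0$, Theorem \ref{thm:above} provides an $s$-separated phase retrieval set $\Lambda_{n,R}\subseteq\C$ which is a $\delta$-perturbation of $\Gamma_n\setminus B_R(0)$.

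Let $d=1$. The set $\mathcal K_n$ of pairs $(F,H)$ with $\|F\|,\|H\|\le n$ and $\max_{|z|\le1}||F(z)|-|H(z)||\ge1/n$ is compact for locally uniform convergence. The open sets $\{|F(\lambda)|\ne|H(\lambda)|\}$, $\lambda\in\Lambda_{n,R}$, cover it. So a finite subset $\Lambda_n$ of $\Lambda_{n,R}$ distinguishes all pairs in $\mathcal K_n$. Choose $R=R_n$ inductively so that the sets $\Lambda_n$ are at mutual distance greater than $2$. Every pair with $F\not\sim H$ lies in some $\mathcal K_n$, so $\Lambda=\bigcup_n\Lambda_n$ is a phase retrieval set. Counting lattice cells, we see that a disc of radius $r$ contains at most $(4+1/n)\pi(r+1)^2$ points of $\bigcup_{k\ge n}\Lambda_k$. The other points are finite in number, so $D^+(\Lambda)\le4$.

Let $d\ge2$. Choose unit vectors $e_1,e_2,\dots\in\C^d$ that are dense in the sphere and span distinct complex lines. Choose $R_k$ so large that $\Lambda_{n_0,R_k}e_k$ has distance at least $2^k$ from the lines $\C e_j$, $j<k$. The union $\Lambda$ of these sets is $s$-separated. A ball of radius $r\ge2$ meets $O(\log r)$ of them, each in $O(r^2)$ points, so $D^+(\Lambda)=0$. If $F\in\F(\C^d)$, then $\zeta\mapsto F(\zeta e_k)$ belongs to $\F(\C)$. Hence $|F|=|H|$ on $\Lambda$ implies $|F|=|H|$ on every line $\C e_k$, and so on $\C^d$. It follows that $F\sim H$.
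\end{proof}

\section{Beyond perturbed lattices}\label{sec:beyond}

For arbitrary sets, the complement property of \cite{BCE} gives the following lower bound.

\begin{proposition}\label{prop:two}
If $\Lambda\subseteq\R^2$ is a uniformly discrete phase retrieval set for $\varphi$, then $D^+(\Lambda)\ge2$.
\end{proposition}

\begin{proof}
Suppose that $D^+(\Lambda)<2$. Tile the plane by large squares and split the points of each square as evenly as possible. This gives $\Lambda=\Lambda_1\cup\Lambda_2$ with $D^+(\Lambda_j)<1$. Theorem \ref{thm:SW}(2), applied to $\Lambda_j$ and one further point, yields $0\ne U_j\in\F(\C)$ vanishing on $\Lambda_j$. Then $|U_1+U_2|=|U_1-U_2|$ on $\Lambda$, so $U_1+U_2\sim U_1-U_2$. Hence $U_1$ and $U_2$ are proportional, and $U_1$ vanishes on $\Lambda$. This forces $U_1\sim0$, a contradiction.
\end{proof}

We finally return to square-root lattices. The admissible spacings in \cite[Theorem 1.1]{GL} can be multiplied by $\sqrt{2\pi e}$, and by no larger universal factor.

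\begin{proposition}\label{prop:sqrt}
Let $A=\operatorname{diag}(\tau_1,\dots,\tau_d,\nu_1,\dots,\nu_d)$ with $0<\tau_j<\sqrt{\pi/b_j}$ and $0<\nu_j<\sqrt{a_j/\pi}$. Then $A(\sqrt\Z)^{2d}$ is a phase retrieval set for every $0\neq g\in\Oab$. For $d=1$, the set $\alpha(\sqrt\Z)^2$ is a phase retrieval set for $\varphi$ if $0<\alpha<1$, and is not one if $\alpha>1$.
\end{proposition}

\begin{proof}
Let $G$ be entire with $|G(\zeta)|\le Ce^{c(\im\zeta)^2}$, and suppose that $G$ vanishes on $t\sqrt\Z$, where $ct^2<2\pi$. The even functions $G(\zeta)+G(-\zeta)$ and $\zeta(G(\zeta)-G(-\zeta))$ are entire functions of exponential type in $w=\zeta^2/t^2$. They vanish for $w\in\N_0$, and on the imaginary axis they are $O((1+|w|)e^{ct^2|w|/2})$. Since $ct^2/2<\pi$, both vanish identically by Carlson's theorem \cite[Section 9.2]{Boas}. So $G=0$. Applying this to the function $S$ of Lemma \ref{lem:GL}, one variable at a time, proves the first assertion. For $g=\varphi$ we may take $a=b=\pi$.

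For $\alpha>1$ we use a quadratic variant of the examples in \cite{AW}. The functions $U=e^{i\pi z^2/(2\alpha^2)}$ and $V=1/U$ are linearly independent elements of $\F(\C)$. The product $U\overline V=e^{i\pi(x^2-y^2)/\alpha^2}$ is real on $\alpha(\sqrt\Z)^2$, so $|U+iV|=|U-iV|$ there.
\end{proof}

We close with two remarks on the scope of the results.

\begin{remark}[The minimal density in the plane]
By Corollary \ref{cor:density} and Proposition \ref{prop:two}, the infimum of $D^+(\Lambda)$ over all uniformly discrete phase retrieval sets $\Lambda\subseteq\R^2$ for the Gaussian lies in $[2,4]$. Theorem \ref{thm:below} suggests that it equals $4$, but we have not proved this. Both the initial counterexample and Proposition \ref{prop:real} use the lattice structure. Small perturbations of a lattice of density exactly $4$ are also not covered by our theorems.
\end{remark}

\begin{remark}[Other windows]
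Lemma \ref{lem:random} loses nothing in the count of parameters and applies to any window. The sharp count itself comes from Proposition \ref{prop:local}, which relies on $V_\varphi f$ being holomorphic up to a weight. We do not know the critical density for other windows in $\Oab$, even for Hermite functions.
\end{remark}

\end{document}
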